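# Bounded fluctuations of the diameter in ultra-small scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna, Garavaglia and van der Hofstad proved that configuration models and preferential attachment models with exponent $\tau\in(2,3)$ and minimal forward degree at least 2 have diameter $(c+o(1))\log\log n$, with an explicit $c$. They asked whether the fluctuations around $c\log\log n$ are tight. We answer this question for both models. The diameter of the preferential attachment model is, with high probability, within a fixed constant of $c\log\log n$. For the configuration model, under their hypotheses, the diameter is within 5 of an explicit deterministic number, which need not be $c\log\log n+O(1)$. Under a standard bound on the corrections to the power law, this number is $c\log\log n+O(1)$, and the diameter takes one of two explicit consecutive values.

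## 1. Introduction and results

This paper concerns the diameter of two random graphs with infinite-variance degrees, the *configuration model* and the *preferential attachment model*. Caravenna, Garavaglia and van der Hofstad [5] determined both diameters up to an error $o(\log\log n)$. We reduce the error to a constant. This section defines the models and states the results.

We write "whp" for "with probability $1-o(1)$ as $n\to\infty$". The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. The ball of radius $j$ around $v$ is $B_j(v)$. We fix $\tau\in(2,3)$ and put
$$\kappa=1/(\tau-2),\qquad \lambda=\log\kappa=|\log(\tau-2)|.$$

### 1.1. Configuration model and main results

Let $d_1,\dots,d_n$ be degrees with even sum $\ell_n$. The multigraph $\mathrm{CM}_n$ is obtained by giving $d_v$ half-edges to each $v\in[n]$ and matching all half-edges uniformly at random. Let $p_k^{(n)}$ and $F_n$ be the mass function and the distribution function of the empirical degree distribution. The hypotheses of [5] are the following two.

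**Condition 1.1 (Regularity and minimal degree).** There is a probability mass function $(p_k)$ with $p^{(n)}_k\to p_k$ for all $k$ and $\ell_n/n\to\mu:=\sum_k kp_k<\infty$. Moreover $d:=\min\{k:p_k>0\}\ge3$, and $d_v\ge d$ for all $v$.

**Condition 1.2 (Polynomial tails).** For each $\zeta>0$ there are $\alpha>1/2$ and $c,C>0$ such that, for large $n$,
$$1-F_n(x)\ge cx^{-(\tau-1+\zeta)}\quad(1\le x\le n^\alpha),\qquad 1-F_n(x)\le Cx^{-(\tau-1-\zeta)}\quad(x\ge1).$$

Put $\rho=d-1$. Under these conditions, [5, Theorem 1.3] states that $\operatorname{diam}(\mathrm{CM}_n)/\log\log n\to2/\log\rho+2/\lambda$ in probability.

Our results use the Laplace exponent and the mean of the forward degree,
$$\Lambda_n(t)=-\log\sum_{v}\frac{d_v}{\ell_n}e^{-(d_v-1)t},\qquad \nu_n=\sum_v\frac{d_v(d_v-1)}{\ell_n}.$$
We write $\Lambda_n^j$ for the $j$-th iterate, and set
$$R_n=\min\{j\ge0:\Lambda_n^j(n^{-1/2})\ge(\log n)/d\}.$$

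**Theorem 1.3 (Bounded window for $\mathrm{CM}_n$).** *Under Conditions 1.1 and 1.2, whp*
$$2R_n-5\le\operatorname{diam}(\mathrm{CM}_n)\le2R_n+4 .$$
*Moreover, $R_n/\log\log n\to1/\log\rho+1/\lambda$.*

To find the exact value, we strengthen Condition 1.2 as is customary in the study of typical distances [12, 13].

**Condition 1.4 (Corrections to the power law).** There are $\alpha>1/2$, $\theta\in(0,1)$ and $C$ such that, for large $n$,
$$x^{\tau-1}(1-F_n(x))\ge e^{-C(1+\log x)^\theta}\quad(1\le x\le n^\alpha),\qquad x^{\tau-1}(1-F_n(x))\le e^{C(1+\log x)^\theta}\quad(x\ge1).$$

An example is $1-F_n(x)=\lfloor n(1-F(x))\rfloor/n$, up to a parity correction, where $1-F(x)\asymp x^{-(\tau-1)}$.

Let $\Lambda(t)=-\log\sum_k(kp_k/\mu)e^{-(k-1)t}$, and define
$$\omega(t)=\frac{\log\log(1/t)}{\lambda}\quad(0<t<1),\qquad \Phi(t)=\lim_{i\to\infty}\big(i-\omega(\Lambda^{-i}(t))\big)\quad(t>0).$$
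The limit exists by Lemma 2.2. Finally, put
$$\varepsilon_1=n^{-1/2},\qquad\varepsilon_2=\sqrt{\nu_n/n},\qquad T_{n,r}=\omega(\varepsilon_r)+\Phi\big((\log n)/d\big)\quad(r=1,2).$$

**Theorem 1.5 (Two-point concentration for $\mathrm{CM}_n$).** *Under Conditions 1.1 and 1.4, for every $\eta_0>0$, whp*
$$\lceil T_{n,1}-\eta_0\rceil+\lceil T_{n,2}-\eta_0\rceil+1\le\operatorname{diam}(\mathrm{CM}_n)\le\lceil T_{n,1}+\eta_0\rceil+\lceil T_{n,2}+\eta_0\rceil+1 .$$
*For small $\eta_0$ and large $n$, the two bounds differ by at most one. Both equal $(2/\log\rho+2/\lambda)\log\log n+O(1)$.*

In particular, if $T_{n,1}$ and $T_{n,2}$ stay away from the integers along a subsequence, then along it the diameter is whp exactly $\lceil T_{n,1}\rceil+\lceil T_{n,2}\rceil+1$.

### 1.2. Preferential attachment model and main result

We use the same version of the model as [5]. Fix $m\ge2$ and $\delta\in(-m,0)$, and let $\tau=3+\delta/m$. The vertices $u=1,\dots,n$ of $\mathrm{PA}_n$ arrive in order, and each attaches $m$ edges one at a time. Let $D(\cdot)$ denote the degrees in the graph formed by all earlier edges. The $j$-th edge of $u$ chooses its *target* $y\le u$ with probability proportional to $D(y)+\delta$ if $y<u$, and to $D(u)+1+j\delta/m$ if $y=u$. We call it an *out-edge* of $u$.

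**Theorem 1.6 (Bounded window for $\mathrm{PA}_n$).** *There is $K=K(m,\delta)<\infty$ such that whp*
$$\Big|\operatorname{diam}(\mathrm{PA}_n)-\Big(\frac2{\log m}+\frac4{|\log(\tau-2)|}\Big)\log\log n\Big|\le K .$$

The corresponding result in [5, Theorem 1.5] has error $o(\log\log n)$. Theorem 1.6 is stronger than tightness, since $K$ does not depend on the error probability.

### 1.3. Structure of the paper and heuristics

Section 2 reduces the theorems to two statements for the lower bounds and four for the upper bounds. These are proved in Sections 3–4 and 5–6, respectively. Appendix A treats the iterates of $\Lambda_n$.

The following picture guides the proofs. In the branching process approximation of $\mathrm{CM}_n$, the ball of radius $j$ around a vertex of degree $d$ has total degree $O(1/\varepsilon)$ with probability roughly $\exp(-d\Lambda_n^j(\varepsilon))$. Such balls disappear once $\Lambda_n^j(\varepsilon)$ passes $(\log n)/d$. Two balls of total degree $V$ are joined by an edge when $V^2\gg n$, and have a common neighbor when $V^2\nu_n\gg n$. This explains the two scales $\varepsilon_1$ and $\varepsilon_2$.

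In both models, the most remote vertices are surrounded by trees of almost minimal degree with about $\log n$ leaves. If these leaves behaved typically, doubly exponential growth would start from size $\log n$, which would shorten distances by order $\log\log\log n$. However, holding back every leaf costs only another constant factor of probability per leaf. This cost is affordable, and so no $\log\log\log n$ term appears for pure power laws.

### 1.4. Links to the literature and comments

The tightness question is posed in [5, Section 1.4]. We know of no improvement on the first-order asymptotics of [5] in this regime. Du, Gong, Li and Zhu [9] found the first order for $\delta>0$, and diameter bounds for very general degree sequences are given in [1, 2]. Bounded windows are classical for random regular graphs [4], and two-point concentration is known for $G(n,p)$ with $np\to\infty$ [15].

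For *typical* distances, tightness is known for the configuration model [12, 13] and for preferential attachment [14]. Those results allow a small probability of failure for each pair of vertices. The diameter is instead decided by events of probability about $1/n$.

Several of our tools come from earlier work.

- Minimal trees, counting collisions, and the second moment argument over pairs of remote vertices are from [5].
- Our exponential martingale is an exploration version of the Seneta–Heyde martingale [11]. The function $\Phi$ is a deterministic counterpart of the limit in Davies' theorem [6].
- The Pólya urn representation is due to Berger, Borgs, Chayes and Saberi [3]. Versions with self-loops are in [10].
- Lemma 4.4 is modeled on the two-term recursion of Dereich, Mönch and Mörters [7].
- Late vertices serve as connectors in [8, 5], and [9] uses them to join a neighborhood of every vertex to a set of linear size, as we do in Section 6.2.

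Condition 1.2 alone does not give tightness around a multiple of $\log\log n$. In the example after Condition 1.4, take instead $1-F(x)\sim x^{-(\tau-1)}e^{\log x/\log\log x}$. By (A.1), one application of $\Lambda_n$ lowers a large value of $s=\log\log(1/t)$ by $\lambda+(\kappa+o(1))/s$. Hence
$$R_n-(1/\log\rho+1/\lambda)\log\log n\sim-\kappa\lambda^{-2}\log\log\log n .$$

We do not know whether $\operatorname{diam}(\mathrm{PA}_n)$ is concentrated on two values.

## 2. General structure of the proofs

Statements about $\mathrm{CM}_n$ assume Conditions 1.1 and 1.2. We write $\operatorname{vol}(A)=\sum_{v\in A}d_v$. The next two lemmas are proved in Appendix A.

**Lemma 2.1 (The Laplace exponent).**

(a) *$\Lambda_n$ is concave, $\Lambda_n(0)=0$, $\Lambda_n'\ge\rho\ge2$, and $\Lambda_n(t)\le\rho t+C$. Also $\sup_t|\Lambda_n(t)-\Lambda(t)|\to0$.*

(b) *For each $\zeta>0$, we have $\Lambda_n(t)\le Ct^{\tau-2-\zeta}$ for $t\le1$, and $\Lambda_n(t)\ge ct^{\tau-2+\zeta}$ for $n^{-1/2}\le t\le1$.*

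(c) *Write $\varepsilon_2=n^{-a_n}$. Then $\frac{\tau-2}{\tau-1}-o(1)\le a_n\le\frac{\tau-1}4+o(1)$. Also $\Lambda_n((n\nu_n)^{-1/2})\ge c\varepsilon_2$.*

(d) *$R_n/\log\log n\to1/\log\rho+1/\lambda$.*

**Lemma 2.2 (Iterates).** *Assume Condition 1.4. Then $\Phi$ is well defined, continuous and nondecreasing. There is $\alpha'>1/2$ such that, uniformly for $n^{-\alpha'}\le\varepsilon\le1/\log n$ and $j\ge0$:*

(a) *$\omega(\Lambda_n^j(\varepsilon))=\omega(\varepsilon)-j+o(1)$ if $\Lambda_n^j(\varepsilon)\le1/\log n$;*

(b) *$\Phi(\Lambda_n^j(\varepsilon))=j-\omega(\varepsilon)+o(1)$ if $\Lambda_n^j(\varepsilon)\ge1$.*

*Furthermore,*

(c) *for large $t$ we have $\Phi(t)=\log t/\log\rho+O(1)$, and $\Phi(st)-\Phi(t)\to0$ as $s\to1$, uniformly in large $t$.*

### 2.1. Lower bound

**Statement 2.3 (Remote pairs in $\mathrm{CM}_n$).** *Fix a small $\eta>0$ and $r\in\{1,2\}$, and let $\varepsilon=n^\eta\varepsilon_r$. Suppose that integers $k,i\ge0$ and a number $t\in[e^{-(\log n)^{1/3}},1]$, all depending on $n$, satisfy*
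$$\Lambda_n^k(t)\le(1-\eta)(\log n)/d,\qquad\Lambda_n^i(\varepsilon)\le t/(\log n)^2 .$$
*Then whp $\operatorname{diam}(\mathrm{CM}_n)\ge2(k+i)+r+1$.*

For $\mathrm{PA}_n$, given numbers $D_1,\dots,D_L\ge1$, call a vertex $v$ *slow* if $|B_j(v)|\le D_j$ for $1\le j\le L$.

**Statement 2.4 (Slow vertices in $\mathrm{PA}_n$).** *There are $L=(1/\log m+2/\lambda)\log\log n+O(1)$ and $D_1,\dots,D_L$ with $\prod_jD_j\le n^{1/10}$ such that whp at least $n^{4/5}$ vertices are slow.*

In any multigraph and for any vertex $y$,
$$\#\{v\text{ slow}:y\in B_{L-1}(v)\}\le Ln^{1/10}.\tag{2.1}$$
Indeed, on a shortest path from $y$ to a slow vertex $v$, the vertex at distance $l\le L-1$ from $v$ has at most $D_{l+1}$ neighbors. So there are at most $\prod_j D_j$ such paths of each length.

Now fix a slow vertex $v$. By (2.1), at most $Ln^{1/5}$ slow vertices $v'$ have $B_{L-1}(v')\cap B_{L-1}(v)\ne\emptyset$. Statement 2.4 therefore gives $\operatorname{diam}(\mathrm{PA}_n)\ge2L-1$ whp. This is the lower bound in Theorem 1.6.

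### 2.2. Upper bound

For $\eta\in(0,1/10)$ let
$$J_\eta(\varepsilon)=\min\{j\ge0:\Lambda_n^j(\varepsilon)\ge(1+\eta)(\log n)/d\}.$$

**Statement 2.5 (Growth of all balls in $\mathrm{CM}_n$).** *Fix $b>0$. Let $\varepsilon=\varepsilon(n)\in(0,1)$ satisfy $\varepsilon\Lambda_n(\varepsilon)\ge n^{-1+b}$. Then whp $\operatorname{vol}(B_{J_\eta(\varepsilon)}(v))\ge1/\varepsilon$ for all $v$.*

**Statement 2.6 (Large balls are adjacent).** *Fix $b>0$. Let $V_1,V_2\in[n^b,n^{1-b}]$ satisfy $V_1V_2\ge n^{1+b}$. Then whp, for all $u,v,j_1,j_2$ with $\operatorname{vol}(B_{j_1}(u))\ge V_1$ and $\operatorname{vol}(B_{j_2}(v))\ge V_2$, we have $\operatorname{dist}(u,v)\le j_1+j_2+1$.*

These two statements imply that, for small fixed $\eta$, whp
$$\operatorname{diam}(\mathrm{CM}_n)\le2J_\eta(n^{-\eta}\varepsilon_r)+r\qquad(r=1,2).\tag{2.2}$$
To see this, let $\varepsilon=n^{-\eta}\varepsilon_r$. Concavity and Lemma 2.1(b) give
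$$\varepsilon\Lambda_n(\varepsilon)\ge n^{-2\eta}\varepsilon_1\Lambda_n(\varepsilon_1)=n^{-2\eta-(\tau-1)/2+o(1)},$$
so Statement 2.5 applies to $\varepsilon$. For $r=1$, use Statement 2.6 with $V_1=V_2=1/\varepsilon$.

For $r=2$, let $\varepsilon'=n^{\eta/2}(n\nu_n)^{-1/2}$. By Lemma 2.1(c), $\Lambda_n(\varepsilon')\ge c\varepsilon_2\ge\varepsilon$. Hence $J_\eta(\varepsilon')\le J_\eta(\varepsilon)+1$ and $\varepsilon'\Lambda_n(\varepsilon')\ge cn^{-1+\eta/2}$, so Statement 2.5 also applies to $\varepsilon'$. Now use Statement 2.6 with $V_1=1/\varepsilon$ and $V_2=1/\varepsilon'$, whose product is $n^{1+\eta/2}$.

For $\mathrm{PA}_n$, we construct a random vertex set $\mathrm{Core}$ in Section 6 and prove the following.

**Statement 2.7 (Diameter of the core).** *Whp any two vertices of $\mathrm{Core}$ are within distance $(4/\lambda)\log\log n+C$ in $\mathrm{PA}_n$.*

**Statement 2.8 (Distance to the core).** *Whp every vertex of $\mathrm{PA}_n$ is within distance $\log\log n/\log m+C$ of $\mathrm{Core}$.*

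The upper bound in Theorem 1.6 follows by the triangle inequality.

### 2.3. Conclusion for the configuration model

*Proof of Theorem 1.3.* Take $\eta$ small. Since $n^{-\eta}\varepsilon_2\ge\varepsilon_1$ and $\Lambda_n(t)\ge2t$, we have $J_\eta(n^{-\eta}\varepsilon_2)\le R_n+1$. The upper bound follows from (2.2).

For the lower bound let $z_j=\Lambda_n^j(\varepsilon_1)$. Lemma 2.1(b,c) gives $n^\eta\varepsilon_2\le z_1$. Let $i$ be minimal with $z_{i+1}\ge e^{-(\log n)^{1/3}}$. By Lemma 2.1(b), $\log(1/z_{i+1})\asymp(\log n)^{1/3}$, $z_{i+2}\ge(\log n)^2z_{i+1}$, and $z_{i+4}\to0$. Put $t=z_{i+2}$ and $k=R_n-4-i\ge0$. Then
$$\Lambda_n^k(t)=z_{R_n-2}\le z_{R_n-1}/2\le(\log n)/(2d).$$
Statement 2.3 with $r=2$ gives $\operatorname{diam}(\mathrm{CM}_n)\ge2(R_n-4)+3$. The last assertion is Lemma 2.1(d). ∎

*Proof of Theorem 1.5.* Fix $r\in\{1,2\}$, and take $\eta$ small in terms of $\eta_0$. Note that $\omega(n^{\pm\eta}\varepsilon_r)=\omega(\varepsilon_r)+O(\eta)$.

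Let $\varepsilon=n^{-\eta}\varepsilon_r$ and $J=J_\eta(\varepsilon)$. Then $1\le\Lambda_n^{J-1}(\varepsilon)<(1+\eta)(\log n)/d$, so Lemma 2.2(b,c) gives $J-1<T_{n,r}+\eta_0$. By (2.2), whp
$$\operatorname{diam}(\mathrm{CM}_n)\le2\lceil T_{n,r}+\eta_0\rceil+r.\tag{2.3}$$

Next let $\varepsilon=n^\eta\varepsilon_r$ and $J=\lceil T_{n,r}-\eta_0\rceil-1$. Let $i$ be minimal with $\Lambda_n^i(\varepsilon)\ge e^{-(\log n)^{1/3}}$, and put $t=(\log n)^2\Lambda_n^i(\varepsilon)$. Then $\log(1/t)\asymp(\log n)^{1/3}$, and $\omega(t)=\omega(\varepsilon)-i+o(1)$ by Lemma 2.2(a). In particular $k:=J-i\ge0$.

If $\Lambda_n^k(t)$ exceeded $(1-\eta)(\log n)/d$, then Lemma 2.2(b,c) would give $J=k+i>T_{n,r}-\eta_0$, which is false. So Statement 2.3 applies, and whp
$$\operatorname{diam}(\mathrm{CM}_n)\ge2\lceil T_{n,r}-\eta_0\rceil+r-1.\tag{2.4}$$

By Lemma 2.1(c), for large $n$ the difference $T_{n,1}-T_{n,2}=\lambda^{-1}\log(1/(2a_n))$ lies in a fixed compact subset of $(0,1)$. For integers $P,Q$ with $P-Q\in\{0,1\}$,
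$$\min(2P+1,2Q+2)=\max(2P,2Q+1)=P+Q+1 .$$
Thus (2.3) and (2.4), for $r=1,2$, give the stated bounds. For small $\eta_0$, at most one of the two intervals $[T_{n,r}-\eta_0,T_{n,r}+\eta_0]$ contains an integer, so the bounds differ by at most one. Their asymptotics follow from Lemma 2.2(c). ∎

## 3. Lower bound for configuration model

### 3.1. Exploration and its exponential weight

We explore breadth first from one or two roots, which form layer 0. A half-edge is *open* if it is unpaired and belongs to a discovered vertex. Its layer is the layer of that vertex.

Each step takes the first open half-edge of the lowest layer, say $j$, and pairs it with a uniformly chosen unpaired half-edge. If the partner belongs to a new vertex, that vertex is placed in layer $j+1$. Otherwise the step is a *collision*. The exploration has *reached depth $J$* when no layer below $J$ contains an open half-edge.

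Given numbers $t_j>0$, the *weight* of the current state is
$$M=\exp\Big(-\sum_jt_j\cdot\#\{\text{open half-edges in layer }j\}\Big).\tag{3.1}$$

A step without collision increases the number of open half-edges. Hence a collision-free exploration with $Z$ open half-edges has made at most $Z$ steps, and has discovered volume at most $3Z$.

**Lemma 3.1 (Probability of slow growth).** *Let $k\le J$, $t_J>0$, $t_j=\Lambda_n^{J-j}(t_J)$ and $N=2(\log n)/t_J$. Assume $N^2=o(n)$. Suppose an exploration has reached depth $k$ without collision, with $Z\le N$ open half-edges. Then, with conditional probability at least*
$$(1-O(N^2/n))e^{-Zt_k}-n^{-2},$$
*it reaches depth $J$ without collision and with at most $N$ open half-edges.*

*Proof.* Stop at depth $J$, at a collision, or when more than $N$ half-edges are open. Reset $M$ to 0 at a collision.

Consider a step from layer $j$, and let $M'$ be the next weight. The discovered vertices have volume at most $3N$, and every $d_y-1$ is at least $\rho$. Therefore
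$$\mathbb E[M'\mid\text{past}]\ge Me^{t_j}\Big(e^{-\Lambda_n(t_{j+1})}-\frac{3N}{\ell_n}e^{-\rho t_{j+1}}\Big)\ge M\Big(1-\frac{CN}n\Big),$$
because $t_j=\Lambda_n(t_{j+1})\le\rho t_{j+1}+C$. There are at most $N+1$ steps, so the final weight has expectation at least $(1-O(N^2/n))e^{-Zt_k}$.

The final weight is at most 1 on the event in the lemma. Off that event it is at most $e^{-Nt_J}=n^{-2}$, since all $t_j\ge t_J$. ∎

### 3.2. Proof of Statement 2.3

Put $N=2(\log n)/t$. Call $v$ *thin* if $d_v=d$ and the exploration from $v$ reaches depth $k$ without collision and with at most $N$ open half-edges. We call the explored subgraph the *tree* of $v$. Let $X$ be the number of thin vertices. By Lemma 3.1,
$$\mathbb EX\ge cn\big(\tfrac12e^{-d\Lambda_n^k(t)}-n^{-2}\big)\ge cn^\eta .$$

Let $Y$ be the number of ordered pairs of thin vertices with vertex-disjoint trees. A prescribed set of $s\le2N$ disjoint pairs of half-edges is present with probability
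$$\prod_{l=1}^s(\ell_n-2l+1)^{-1}=(1+o(1))\ell_n^{-s}.$$
Summing over the possible trees gives $\mathbb EY\le(1+o(1))(\mathbb EX)^2$.

The tree of a thin vertex has at most $3N$ vertices, all of degree at most $3N$. Counting paths of length at most $k$, we see that it meets the trees of at most $(3N)^{k+2}$ thin vertices. Since $2^kt\le\log n$, both $k$ and $\log N$ are $O((\log n)^{1/3})$. Thus
$$X^2\le Y+n^{o(1)}X .$$
Taking expectations shows that $\operatorname{Var}X=o((\mathbb EX)^2)$. It follows that $Y\ge(\mathbb EX)^2/2$ whp.

Now condition on a pair $u,v$ being thin, with two given disjoint trees. Continue their joint exploration to depth $J=k+i$. Apply Lemma 3.1 with $t_J=\varepsilon$ and with $N'=2(\log n)/\varepsilon$ in place of $N$. Here $2N\le N'$ and $N'^2=o(n)$, and
$$Zt_k\le2N\Lambda_n^i(\varepsilon)\le4/\log n .$$
So with conditional probability $1-o(1)$, the balls $B_J(u)$ and $B_J(v)$ are disjoint and have at most $N'$ open half-edges together.

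Given this, an edge joins the two balls with probability $O(N'^2/n)=o(1)$. Some outside vertex is adjacent to both with probability at most
$$CN'^2\sum_y\frac{d_y(d_y-1)}{\ell_n^2}=O\Big(\frac{N'^2\nu_n}{n}\Big),$$
which is $o(1)$ when $r=2$.

Hence the expected number of pairs counted by $Y$ with $\operatorname{dist}(u,v)\le2J+r$ is $o(\mathbb EY)=o((\mathbb EX)^2)$. By Markov's inequality, whp some pair counted by $Y$ has distance at least $2J+r+1$. ∎

## 4. Lower bound for preferential attachment model

### 4.1. Pólya urn construction

Put $\delta'=\delta/m$ and
$$\gamma=\frac1{2+\delta'}\in(\tfrac12,1),\qquad\chi=1-\gamma\in(0,\tfrac12),\qquad\text{so that }\gamma/\chi=\kappa .$$
Give the $j$-th edge of $u$ the index $s=m(u-1)+j$. Let $\psi_1=1$, and let $\psi_k\sim\mathrm{Beta}(1+\delta',(k-1)(2+\delta'))$ be independent for $k\ge2$. Define
$$S_s=\prod_{k=s+1}^{mn}(1-\psi_k),\qquad w_y=S_{my}-S_{m(y-1)},\qquad w(A)=\sum_{y\in A}w_y .$$
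Thus $S_0=0$, $S_{mn}=1$, and $S_s$ increases with $s$.

**Lemma 4.1 (Conditional independence).** *$\mathrm{PA}_n$ can be constructed so that, given $\psi$, the targets of the edges are independent. For edge $s$ of vertex $u$,*
$$\mathbb P(s\text{ has target }y\mid\psi)=w_y/S_s\quad(y<u),\tag{4.1}$$
*and the same expression is an upper bound for $y=u$.*

*Proof.* Consider particles $s=1,\dots,mn$. Particle $s$ is born with mass $1+\delta'$. It then picks a particle in $[s]$ with probability proportional to mass, and adds 1 to the mass of that particle. Merging consecutive blocks of $m$ particles into vertices gives exactly the rule of Section 1.2.

Make each choice by asking, for $k=s,s-1,\dots$, whether it equals $k$, given that it lies in $[k]$. For fixed $k\ge2$, the successive answers are the draws of a Pólya urn with initial masses $1+\delta'$ and $(k-1)(2+\delta')$. Different $k$ use independent urns. By de Finetti's representation of these urns, given $\psi$ the answers are independent, and question $k$ is answered affirmatively with probability $\psi_k$. So $s$ picks $k\le s$ with probability $(S_k-S_{k-1})/S_s$. Summing over a block gives the claim. ∎

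Let $\Gamma_y=y\sum_{k=m(y-1)+1}^{my}\psi_k$. Call $y$ *regular* if $1\le\Gamma_y\le2$.

**Lemma 4.2 (Good environments).** *Whp $\psi$ has the following properties, with deterministic constants and $o(1)$ terms.*

(E1) *$S_1\ge n^{-\chi}/\log n$. Uniformly for $s,y\ge\log n$,*
$$S_s=(1+o(1))(s/mn)^\chi,\qquad nw_y=(1+o(1))\Gamma_y(n/y)^\gamma .$$

(E2) *Each interval $I\subset[\log n,n]$ with $|I|\ge(\log n)^2$ contains at least $c|I|$ regular vertices.*

(E3) *$\max_{y\le n}\Gamma_y\le n^{o(1)}$, and $\sum_{y\le z}\Gamma_y^2\le Cz$ for all $z\ge\log n$.*

*Proof.* The variable $-\log(1-\psi_k)$ has mean $\chi/k+O(k^{-2})$ and variance $O(k^{-2})$. Hence $\sum_{k\ge2}(\log(1-\psi_k)+\chi/k)$ converges almost surely. This gives the estimates on $S$. The estimate on $w_y=\sum_{k=m(y-1)+1}^{my}\psi_kS_k$ follows from them.

The $\Gamma_y$ are independent, have uniformly bounded moments of each order, and converge in law to a Gamma variable. So (E2) follows from Hoeffding's inequality and a union bound over intervals. Property (E3) follows from the Borel–Cantelli lemma and the strong law of large numbers. ∎

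In the rest of this section and in Section 6, we fix such a $\psi$. All probabilities are conditional on it, and all estimates are uniform in it.

### 4.2. Slow growth of one neighborhood

Fix $v$, and write $B_j=B_j(v)$ and $\partial_j=B_j\setminus B_{j-1}$, with $B_{-1}=\emptyset$. At *stage $j$* we know all edges with an endpoint in $B_{j-1}$, and hence we know $B_j$. The other edges are *hidden*. They are independent, each conditioned on its target avoiding $B_{j-1}$.

We only use stages with $w(B_j)\le n^{-9/10}$. By (4.1) and (E1), any edge originally has its target in such a set with probability at most $n^{-9/10}/S_1=o(1)$. Thus a hidden edge takes each target outside $B_{j-1}$ with between one and two times its original probability.

**Lemma 4.3 (Minimal growth).** *Suppose $m^k\le\log n$. There are at least $cn/(k+1)^2$ vertices $v$ with the following property. With probability at least $e^{-Cm^k}$, for every $j\le k$ the set $\partial_j$ consists of at most $m^j$ regular vertices in $(n/2,n]$.*

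*Proof.* Choose disjoint intervals $I_0,I_1,\dots,I_k\subset(n/2,n]$, ordered from right to left, with $|I_j|=\lfloor n/(4(k-j+1)^2)\rfloor$. Let $v$ be any regular vertex of $I_0$.

At stage $j<k$, suppose that $\partial_j$ consists of at most $m^j$ regular vertices of $I_j$. Require that every hidden out-edge of $\partial_j$ has a regular target in $I_{j+1}$, and that no other hidden edge has its target in $\partial_j$. Then $\partial_{j+1}$ consists of at most $m^{j+1}$ regular vertices of $I_{j+1}$.

By (E1) and (E2), each out-edge complies with probability at least $c/(k-j)^2$. Each other edge fails with probability at most $Cm^j/n$. By independence, all requirements up to stage $k-1$ hold with probability at least
$$\prod_{j<k}\big(c/(k-j)^2\big)^{m^{j+1}}e^{-Cm^j}\ge e^{-C'm^k},$$
since $\sum_lm^{-l}\log(l+1)<\infty$. ∎

For later stages we track two quantities,
$$\mathcal W_j=nw(\partial_j),\qquad\mathcal V_j=\sum_{y\in\partial_j}(n/y)^\chi\ge|\partial_j| .$$

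**Lemma 4.4 (One further stage).** *There is a constant $C_*\ge2$ with the following property. Suppose $x\le n^{1/10}$, $B_j\subset(C_*n/x,n]$ and $w(B_j)\le n^{-9/10}$. Then, with conditional probability at least $\frac12\exp(-C_*x^{-\chi}\mathcal V_j)$, we have $B_{j+1}\subset(n/x,n]$ and*
$$\mathcal W_{j+1}\le C_*(\mathcal V_jx^{\gamma-\chi}+\mathcal W_j\log x),\qquad\mathcal V_{j+1}\le C_*(\mathcal V_j\log x+\mathcal W_j).$$

*Proof.* A hidden out-edge of $y\in\partial_j$ has a target at most $n/x$ with probability at most $Cx^{-\chi}(n/y)^\chi$. This is at most $1/2$ if $C_*$ is large. Hence, with probability at least $\exp(-Cx^{-\chi}\mathcal V_j)$, no such edge exists. In that case $B_{j+1}\subset(n/x,n]$, because any edge with target in $\partial_j$ starts at a vertex larger than $n/x$.

Condition on this event. The hidden edges remain independent, and their target probabilities at most double. For $z>n/x$, considering edges from $\partial_j$ to $z$ and from $z$ to $\partial_j$ gives
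$$\mathbb P(z\in\partial_{j+1})\le Cw_z\mathcal V_j+C(n/z)^\chi\mathcal W_j/n .$$
Summing over dyadic blocks with (E1) and (E3), and using $2\gamma-1=\gamma-\chi>0$ and $2\chi<1$, we obtain
$$\sum_{z>n/x}nw_z^2\le Cx^{\gamma-\chi},\qquad\sum_{z>n/x}w_z(n/z)^\chi\le C\log x,\qquad\sum_{z\le n}(n/z)^{2\chi}\le Cn .$$
So the conditional expectations of $\mathcal W_{j+1}$ and $\mathcal V_{j+1}$ satisfy the claimed bounds, with a constant independent of $C_*$. By Markov's inequality, with probability at least $1/2$ neither variable exceeds four times its expectation. ∎

### 4.3. Proof of Statement 2.4

*Thresholds.* For a large constant $H$, put $i_0=1+2/(\kappa-1)$ and
$$b_i=\exp\big(H\kappa^{i/2}-\sqrt H\,(i+i_0)\big),\qquad x_0=2,\qquad x_{i+1}=(2^ib_i)^{1/\chi}.$$
For large $H$, we have $\log b_i\asymp H\kappa^{i/2}$ and $\log(b_{i+1}/b_i)\asymp H\kappa^{i/2}$, uniformly in $i$. Also
$$b_{i+2}=b_i^\kappa e^{\sqrt H(\kappa-1)(i+1)},\qquad b_ix_{i+1}^{\gamma-\chi}=2^{i(\kappa-1)}b_i^\kappa .$$
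We may therefore fix $H$ so that, for all $i\ge0$,
$$x_{i+1}\ge C_*x_i,\qquad b_{i+1}\ge2C_*b_i\log x_{i+1},\qquad b_{i+2}\ge4C_*^2b_ix_{i+1}^{\gamma-\chi}.\tag{4.2}$$

Let $\zeta>0$ be a small constant. Let $h$ and $k$ be maximal subject to $H\kappa^{h/2}\le\zeta\log n$ and $m^k\le\zeta\log n$, and put $L=k+h$. Then $L=(1/\log m+2/\lambda)\log\log n+O(1)$. For small $\zeta$, each of $x_h$, $b_{h+1}$ and $\prod_{i\le h}b_i$ is at most $n^{1/20}$. Define
$$D_j=(L+1)\,m^k\,b_{\max(j-k,0)} .$$
Then $\prod_{j\le L}D_j\le n^{1/20+o(1)}\le n^{1/10}$.

*First moment.* Take $v$ as in Lemma 4.3. For $0\le i\le h$ consider the property
$$B_{k+i}\subset(n/x_i,n],\qquad\mathcal V_{k+i}\le m^kb_i,\qquad\mathcal W_{k+i}\le m^kb_{i+1}/(2C_*).\tag{4.3}$$
If $H$ was chosen large enough, (4.3) holds for $i=0$ on the event of Lemma 4.3.

Suppose that this event occurs and that (4.3) holds up to some $i<h$. Then $w(B_{k+i})\le n^{-9/10}$, so Lemma 4.4 applies with $x=x_{i+1}$. With conditional probability at least $\frac12\exp(-C_*2^{-i}m^k)$, its conclusion and (4.2) give
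$$\mathcal V_{k+i+1}\le m^k\big(\tfrac12b_{i+1}+\tfrac12b_{i+1}\big),\qquad\mathcal W_{k+i+1}\le m^k\Big(\frac{b_{i+2}}{4C_*}+\frac{b_{i+2}}{4C_*}\Big),$$
and so (4.3) holds for $i+1$.

If all these events occur, then $v$ is slow. Thus $v$ is slow with probability at least $2^{-h}e^{-Cm^k}$, which is at least $n^{-1/20}$ for small $\zeta$. The number $X$ of slow vertices therefore satisfies $\mathbb EX\ge n^{9/10}$.

*Concentration.* Change the target of one out-edge of $u$ from $z$ to $z'$. A slow vertex $v$ remains slow unless $B_{L-1}(v)$ contains one of $u,z,z'$. Applying (2.1) to the graphs before and after the change shows that $X$ changes by at most $3Ln^{1/10}$. The $mn$ targets are independent, so the Efron–Stein inequality gives
$$\operatorname{Var}X\le n^{6/5+o(1)}=o((\mathbb EX)^2).$$
Hence $X\ge n^{4/5}$ whp. ∎

## 5. Upper bound for configuration model

### 5.1. Proof of Statement 2.5

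Write $J=J_\eta(\varepsilon)$ and $\vartheta=(\log n)^{-2}$. Since $\varepsilon\ge c/n$ and $\Lambda_n(t)\ge2t$, we have $J=O(\log n)$, so $(1-\vartheta)^J\to1$. By minimality of $J$, $\Lambda_n^J(\varepsilon)\le C\log n$. We can therefore choose $\sigma\in[c,1]$ so that the decreasing sequence
$$t_j=\sigma(1-\vartheta)^{J-j}\Lambda_n^{J-j}(\varepsilon),\qquad0\le j\le J,$$
has $t_0=(1+\eta/2)(\log n)/d$. Note that $t_J\le\varepsilon$ and $e^{2t_0}\le n^{7/10}$. Concavity gives $\Lambda_n(st)\ge s\Lambda_n(t)$ for $s\le1$, and hence
$$\Lambda_n(t_{j+1})\ge(1+\vartheta)t_j .\tag{5.1}$$
For $j<J$ put $s_j=\vartheta\min(t_j,1)$. Since $t_j\ge c\Lambda_n(\varepsilon)$ and $\Lambda_n(\varepsilon)\le C$, the hypothesis on $\varepsilon$ yields
$$1/(\varepsilon\ell_n)\le Cn^{-b}\Lambda_n(\varepsilon)=o(s_j).\tag{5.2}$$

Explore from $v$ until depth $J$ is reached or the discovered volume is at least $1/\varepsilon$. The weight (3.1) starts at $e^{-d_vt_0}\le n^{-1-\eta/2}$. We claim that at each step
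$$\mathbb E[M'\mid\text{past}]\le M+n^{-3}.\tag{5.3}$$

A step from layer $j$ multiplies the weight by at most $e^{2t_j}\le n^{7/10}$. So (5.3) holds if $M\le n^{-4}$, and we may assume $M>n^{-4}$. Let $Z$ be the number of open half-edges, all of which lie in layers $j$ and $j+1$. Separating new vertices from collisions and using (5.1), we get
$$\mathbb E[M'\mid\text{past}]\le M\,\frac{\ell_n}{\ell_n-1/\varepsilon}\Big(e^{-\vartheta t_j}+\frac{Ze^{2t_j}}{\ell_n}\Big).$$
Here $e^{-\vartheta t_j}\le1-s_j/2$, and the fraction in front is $1+o(s_j)$ by (5.2). It remains to show that the collision term $Ze^{2t_j}/\ell_n$ is $o(s_j)$.

- If $t_j\le1$, this follows from $Z\le1/\varepsilon$ and (5.2).
- If $t_j>1$, then $t_{j+1}\ge c$ by (5.1) and Lemma 2.1(b). From $n^{-4}<M\le e^{-Zt_{j+1}}$ we get $Z\le C\log n$. The collision term is then $O(n^{-3/10}\log n)=o(\vartheta)$.

This proves (5.3). There are at most $\ell_n$ steps, so the final weight has expectation at most $n^{-1-\eta/2}+Cn^{-2}$.

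If $\operatorname{vol}(B_J(v))<1/\varepsilon$, the exploration ends with fewer than $1/\varepsilon$ open half-edges, all in layer $J$. Its final weight is then at least $e^{-1}$. By Markov's inequality this event has probability $o(1/n)$. A union bound over $v$ completes the proof. ∎

### 5.2. Proof of Statement 2.6

Fix $u,v$. Explore from $u$ until the discovered set $A_1$ has volume at least $V_1$. Then explore from $v$ until its discovered set $A_2$ has volume at least $V_2$ or meets $A_1$.

Suppose that $j_1,j_2$ satisfy the assumptions. Then neither exploration dies out before it is stopped, and $A_1\subset B_{j_1}(u)$, $A_2\subset B_{j_2}(v)$. It suffices to show that, except with probability $o(n^{-2})$, such sets $A_1,A_2$ meet or are joined by an edge.

Exploration $l\in\{1,2\}$ makes at most $V_l$ steps. Each step is a collision within $A_l$ with conditional probability at most $2V_l/\ell_n=O(n^{-b})$. The probability of more than $V_l/12$ collisions is at most $2^{V_l}(Cn^{-b})^{V_l/12}=o(n^{-2})$.

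Suppose that there are no more collisions than this, and that the two sets are disjoint. Since all degrees are at least 3, the number of open half-edges of $A_l$ is at least
$$\operatorname{vol}(A_l)-2|A_l|-V_l/6\ge V_l/6 .$$
Pair the open half-edges of $A_1$ one at a time until one is paired into $A_2$. At least $V_1/12$ attempts are available, and each succeeds with conditional probability at least $V_2/(6\ell_n)$. They all fail with probability at most $\exp(-V_1V_2/(72\ell_n))=o(n^{-2})$. ∎

## 6. Upper bound for preferential attachment model

We keep the fixed environment of Lemma 4.2. If $A,A'\subset[u-1]$, then by (4.1) the first edge of $u$ has its target in $A$ and the second has its target in $A'$ with probability at least $w(A)w(A')$. In that case we say that $u$ *connects* $A$ to $A'$.

### 6.1. Proof of Statement 2.7

Fix $a\in(1/(2\gamma),1)$ and a large constant $H$. Put $j_0=\kappa/(\kappa-1)$ and
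$$x_j=\min\big\{\exp(H(\kappa^j+j+j_0)),\,n^a\big\}.$$
Let $J$ be the first index with $x_J=n^a$, so that $J=\lambda^{-1}\log\log n+O(1)$. Since $\gamma=\kappa\chi$,
$$x_{j-1}^\gamma x_j^{-\chi}\ge e^{\chi H(\kappa-1)j}\qquad(1\le j\le J).\tag{6.1}$$

Let $I_j$ be the set of regular vertices in $(n/(2x_j),n/x_j]\subset[n/4]$. By (E1) and (E2), $|I_j|\ge cn/x_j$, and $w_y\ge cx_j^\gamma/n$ for $y\in I_j$. Choose disjoint sets $P_1,\dots,P_{J+1}\subset(n/4,n/2]$ with $|P_j|=\lfloor n/(8j^2)\rfloor$.

Put $G_J=I_J$ and define, downward in $j$,
$$G_{j-1}=\{y\in I_{j-1}:\text{some }u\in P_j\text{ connects }\{y\}\text{ to }G_j\},\qquad\mathrm{Core}=G_0 .$$
The out-edges of $P_j$ are independent of $G_j$.

Condition on $G_j$ and suppose that $|G_j|\ge|I_j|/2$, so that $w(G_j)\ge cx_j^{-\chi}$. By (6.1), a given $y\in I_{j-1}$ is missing from $G_{j-1}$ with probability at most
$$\exp\big(-|P_j|\,w_y\,w(G_j)\big)\le\exp\big(-cj^{-2}e^{\chi H(\kappa-1)j}\big)\le\tfrac14,$$
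provided $H$ is large. These events are pairwise negatively correlated, because each $u$ can serve at most one $y$ and $1-p-p'\le(1-p)(1-p')$. By Chebyshev's inequality, $|G_{j-1}|\ge|I_{j-1}|/2$ except with probability $O(n^{a-1})$.

A union bound over $j$ now shows that whp
$$w(\mathrm{Core})\ge c_0,\tag{6.2}$$
for a constant $c_0>0$.

Every vertex of $\mathrm{Core}$ is within distance $2J$ of $I_J$. Two given vertices of $I_J$ are connected by some $u\in P_{J+1}$, except with probability at most $\exp(-cn^{2a\gamma-1}/J^2)=o(n^{-2})$. So whp any two vertices of $\mathrm{Core}$ are within distance $4J+2$. ∎

### 6.2. Proof of Statement 2.8

Let $K_0=6/c_0$, and let $k$ be minimal with $m^k\ge50(K_0+1)\log n$. Fix $v$. Explore breadth first from $v$ along out-edges only, examining one at a time the out-edges of the discovered vertices of depth at most $k$. At most $m^{k+2}=O(\log n)$ edges are examined. Let $A$ be the set of discovered vertices lying in $[n/2]$. Declare *success* and stop as soon as
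$$w(A)\ge K_0(\log n)/n .$$
We first show that success occurs with probability $1-o(1/n)$.

*There is at most one collision.* A collision is an examined edge whose target has already been discovered. Before success, the whole discovered set has weight at most $n^{-1+o(1)}$, since (E1) and (E3) bound the weights of vertices above $n/2$. By (4.1), each examined edge is a collision with conditional probability at most $n^{-1+o(1)}/S_1\le n^{-\gamma+o(1)}$. Two collisions occur with probability at most $n^{-2\gamma+o(1)}=o(1/n)$.

If there is no success and at most one collision, then at least $m-1$ edges of $v$ start complete $m$-ary trees. So at least $m^k$ edges are examined.

*Many targets are heavy.* Call $y$ *heavy* if $y\le n/2$ and $w_y\ge1/(10n)$. Consider edge $s$ of any vertex $u$. Its target lies in $[n/2]$ with probability at least $2^{-\chi}-o(1)>0.7$.

By (E1), $S_s\ge u/(2n)$; for $s<\log n$ this follows from the bound on $S_1$. So the target has weight below $1/(10n)$ with probability at most $u/(10nS_s)\le0.2$. Each examined edge therefore has a heavy target with conditional probability at least $1/2$.

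By Hoeffding's inequality, the probability that $m^k$ edges are examined and fewer than $m^k/4$ of them have heavy targets is at most $e^{-m^k/8}\le n^{-2}$. On the other hand, $m^k/4$ heavy targets and at most one collision give
$$w(A)\ge\frac{m^k/4-1}{10n}\ge\frac{K_0\log n}n .$$
Thus success has probability $1-o(1/n)$.

*Joining $A$ to the core.* Condition on the exploration and on all out-edges of vertices in $[n/2]$. This determines both $A$ and $\mathrm{Core}$. Suppose that success and (6.2) hold.

At least $n/3$ vertices of $(n/2,n]$ have no examined edge, and their out-edges are still independent with their original laws. None of these vertices connects $A$ to $\mathrm{Core}$ with probability at most
$$\exp\big(-\tfrac n3\,w(A)\,w(\mathrm{Core})\big)\le n^{-2}.$$
Since $A\subset B_{k+1}(v)$, the probability that (6.2) holds and $\operatorname{dist}(v,\mathrm{Core})>k+3$ is $o(1/n)$. A union bound over $v$ proves the statement, because $k=\log\log n/\log m+O(1)$. ∎

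This completes the proof of Theorem 1.6.

## Appendix A. Proofs of Lemmas 2.1 and 2.2

### A.1. Proof of Lemma 2.1

Let $\xi_n=d_v-1$, where $v$ is chosen with probability $d_v/\ell_n$. Then $\Lambda_n(t)=-\log\mathbb Ee^{-t\xi_n}$.

(a) The function $\Lambda_n$ is concave, and its derivative is a tilted mean of $\xi_n\ge\rho$. We have
$$\Lambda_n(t)-\rho t=-\log\mathbb Ee^{-t(\xi_n-\rho)},$$
and this expectation lies between $\mathbb P(\xi_n=\rho)\ge c$ and 1. By Condition 1.1 and Scheffé's lemma, $\xi_n$ converges in total variation. This gives the uniform convergence of $\Lambda_n$ to $\Lambda$.

(b) For $t\le1$ we have $\Lambda_n(t)\asymp\mathbb E\min(1,t\xi_n)$. Therefore
$$ct^{-1}(1-F_n(2/t))\le\Lambda_n(t)\le C\sum_{l\ge0}2^l(1-F_n(2^l))\min(1,2^lt).\tag{A.1}$$
Both bounds follow by inserting Condition 1.2.

(c) Concavity gives $\nu_n\ge n^{1/2}\Lambda_n(n^{-1/2})\ge n^{(3-\tau)/2-o(1)}$. This is the upper bound on $a_n$.

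Let $\Delta$ be the maximal degree. Condition 1.2 gives $\Delta\le n^{1/(\tau-1)+o(1)}$. For $t\le C/\Delta$ we have $\Lambda_n(t)\ge ct\nu_n$. Taking $t=1/\Delta$ and using (b) yields $\nu_n\le n^{(3-\tau)/(\tau-1)+o(1)}$, which is the lower bound on $a_n$. Since $\Delta(\Delta-1)\le\ell_n\nu_n$, we may also take $t=(n\nu_n)^{-1/2}$. This gives the last claim.

(d) Fix a small $\zeta>0$. By (b), there is $t_\zeta>0$ such that $\Lambda_n$ multiplies $\log(1/t)$ by $\tau-2+O(\zeta)$ for $n^{-1/2}\le t\le t_\zeta$. So the orbit of $n^{-1/2}$ passes $t_\zeta$ after $(1+O(\zeta))\lambda^{-1}\log\log n$ steps. By (a), it needs a further $\log\log n/\log\rho+O_\zeta(1)$ steps to reach $(\log n)/d$. ∎

### A.2. Proof of Lemma 2.2

Insert Condition 1.4 into (A.1), using the subadditivity of $x\mapsto x^\theta$ for the upper bound. This gives
$$|\log\Lambda_n(t)-(\tau-2)\log t|\le C(1+\log(1/t))^\theta\qquad(2n^{-\alpha}\le t\le1).$$
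Fix $\alpha'\in(1/2,\alpha)$. For a small constant $t_*$ and $n^{-\alpha'}\le t\le t_*$, it follows that
$$\omega(\Lambda_n(t))=\omega(t)-1+O\big((\log(1/t))^{\theta-1}\big).$$
Along an orbit, $\log(1/t)$ decreases geometrically. Summing the errors, for $\varepsilon\ge n^{-\alpha'}$ and $y=\Lambda_n^j(\varepsilon)\le t_*$ we obtain
$$\omega(y)=\omega(\varepsilon)-j+O\big((\log(1/y))^{\theta-1}\big).\tag{A.2}$$
This proves (a).

Letting $n\to\infty$ shows that (A.2) also holds for $\Lambda$, for every $\varepsilon>0$. Since $\Lambda^{-i}(t)\le2^{-i}t$, the limit defining $\Phi$ exists locally uniformly. Hence $\Phi$ is continuous and nondecreasing, and
$$\Phi(\Lambda(t))=\Phi(t)+1,\qquad\Phi(y)=-\omega(y)+o(1)\quad(y\to0).\tag{A.3}$$

For (b), let $e_n=\sup_t|\Lambda_n(t)-\Lambda(t)|\to0$. The inverses of $\Lambda_n$ and $\Lambda$ are $1/\rho$-Lipschitz, with $\rho\ge2$. Hence
$$|\Lambda_n^{-l}(t)-\Lambda^{-l}(t)|\le e_n\qquad\text{for all }l\ge0\text{ and }t>0 .$$
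Fix a small $z>0$, and let $i$ be minimal with $y:=\Lambda_n^i(\varepsilon)\ge z$. Then $z\le y\le Cz^c$, and $i\le j$. By (A.2) and (A.3), $\Phi(y)=i-\omega(\varepsilon)$ up to an error that tends to 0 with $z$.

The point $y'=\Lambda^{-(j-i)}(\Lambda_n^j(\varepsilon))$ is within $e_n$ of $y$. By (A.3) and continuity,
$$\Phi(\Lambda_n^j(\varepsilon))=j-i+\Phi(y')=j-i+\Phi(y)+o(1).$$
Letting $n\to\infty$ and then $z\to0$ proves (b).

For (c), Lemma 2.1(a) gives a constant $C_0\ge1$ with $\rho^{-i}t-C_0\le\Lambda^{-i}(t)\le\rho^{-i}t$ for all $i$ and $t$. For large $t$, choose $i$ with $\rho^{-i}t\in[4C_0,4\rho C_0)$. Then $i=\log t/\log\rho+O(1)$.

For $s\in[1/2,2]$, the point $\Lambda^{-i}(st)$ lies in a fixed compact subset of $(0,\infty)$, and it is within $4\rho C_0|s-1|$ of $\Lambda^{-i}(t)$. Both claims now follow from $\Phi(st)=i+\Phi(\Lambda^{-i}(st))$ and the uniform continuity of $\Phi$ on compact sets. ∎
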